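\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\pa{\partial}
\def\Br{\operatorname{Br}}

\title{Maximizers for the endpoint Strichartz inequality\\ in $L^4_tL^\infty_x(\R\times\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 35Q41, 42B37, 49J45.}
\footnote{\emph{Key words and phrases}: Strichartz inequality, endpoint, maximizer, refined inequality, bilinear estimate.}

\begin{abstract}
We consider the variational problem attached to the endpoint Strichartz inequality for the Schr\"odinger equation on the line,
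\[
S=\sup_{f\in L^2(\R),\ \|f\|_2=1}\Big(\int_\R \|e^{it\pa_x^2}f\|_{L^\infty(\R)}^4\,dt\Big)^{1/4}.
\]
We show that $S$ is attained and that every maximizing sequence is precompact up to symmetries. This settles the only one-dimensional case not covered by the existence theorem of Shao (2009). Vanishing of maximizing sequences is excluded by a refined Strichartz inequality at the endpoint, which cannot be reached by interpolation. We derive it from a bilinear $L^1_tL^\infty_x$ estimate with a power gain, whose proof uses a weighted broad estimate of S.~Wu. Dichotomy is excluded by a local compactness property of the Schr\"odinger flow. As a consequence, the non-endpoint maximizers converge, along subsequences and up to symmetries, to endpoint maximizers.
\end{abstract}

\section{Introduction}

Let $d\geq1$ and let $e^{it\Delta}$ be the free Schr\"odinger group on $\R^d$. The Strichartz inequality states that
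\begin{equation}\label{eq:Str}
\|e^{it\Delta}f\|_{L^q_tL^r_x(\R\times\R^d)}\leq C\|f\|_{L^2(\R^d)}
\end{equation}
for all admissible pairs, that is, for $q,r\in[2,\infty]$ with $\frac2q+\frac dr=\frac d2$ and $(q,r,d)\neq(2,\infty,2)$. It was proved by Strichartz \cite{Str} for $q=r$. For the other pairs we refer to Ginibre and Velo \cite{GV} and to Keel and Tao \cite{KT}. In dimension one the admissible range ends at $(q,r)=(4,\infty)$. Writing $Uf(t,x)=e^{it\pa_x^2}f(x)$, we denote the best constant at this endpoint by
\begin{equation}\label{eq:S}
S=\sup_{\|f\|_2=1}\|Uf\|_{L^4_tL^\infty_x}.
\end{equation}
This is the strongest of the one-dimensional inequalities, since H\"older's inequality and the conservation of mass give
\begin{equation}\label{eq:Holder}
\|Uf\|_{L^q_tL^r_x}\leq\|Uf\|_{L^4_tL^\infty_x}^{1-\frac2r}\,\|f\|_2^{\frac2r}
\end{equation}
for every admissible pair. All these norms are invariant under the noncompact group $G$ of unitary operators on $L^2(\R)$ generated by
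\[
f\mapsto f(\cdot-x_0),\qquad f\mapsto e^{i\xi_0x}f,\qquad f\mapsto\lambda^{1/2}f(\lambda\,\cdot),\qquad f\mapsto e^{it_0\pa_x^2}f .
\]

For $q=r$, the loss of compactness in \eqref{eq:Str} was described by Bourgain \cite{Bou}, Merle and Vega \cite{MV}, Carles and Keraani \cite{CK}, and B\'egout and Vargas \cite{BV}, through refined inequalities and profile decompositions. For a bounded interval $\tau$, define $f_\tau$ by $\widehat{f_\tau}=1_\tau\hat f$, and put
\[
m(f)=\sup_{\tau}|\tau|^{-1/2}\|Uf_\tau\|_{L^\infty(\R^2)}.
\]
This is a $G$-invariant seminorm with $m(f)\leq(2\pi)^{-1/2}\|f\|_2$. It measures the largest correlation of $f$ with a single wave packet. One form of the refined inequality on the line (see \cite{KV}) is
\begin{equation}\label{eq:L6}
\|Uf\|_{L^6(\R^2)}\leq C\,m(f)^{\vartheta}\|f\|_2^{1-\vartheta}\qquad\text{for some }\vartheta>0 .
\end{equation}

The question whether the best constant in \eqref{eq:Str} is attained was first answered by Kunze \cite{Kun}, for $d=1$ and $q=r=6$. Foschi \cite{Fos} and Hundertmark and Zharnitsky \cite{HZ} showed that Gaussians are maximizers when $q=r$ and $d=1,2$. The same holds for $(q,r,d)=(8,4,1)$, see \cite{BBCH,Car}. Shao \cite{Shao} proved that maximizers exist in every dimension for all admissible pairs except the endpoints, which are $(4,\infty)$ for $d=1$ and $(2,\frac{2d}{d-2})$ for $d\geq3$. His proof passes from the diagonal pair to the others by interpolation, and so it needs room on both sides of $(q,r)$.

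To our knowledge, the existence of maximizers for \eqref{eq:S} has remained open since then. The natural candidate does not work: Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO} recently showed that Gaussians are not even local maximizers for \eqref{eq:S}. Our first theorem answers the existence question.

\begin{theorem}\label{Main1}
The supremum \eqref{eq:S} is attained. More precisely, let $\|f_n\|_2=1$ and $\|Uf_n\|_{L^4_tL^\infty_x}\to S$. Then there are $g_n\in G$ such that a subsequence of $g_nf_n$ converges in $L^2(\R)$ to a maximizer.
\end{theorem}

The main step in its proof is the extension of \eqref{eq:L6} to the endpoint.

\begin{theorem}\label{Main2}
There are absolute constants $\theta\in(0,1)$ and $C,C'>0$ such that, for all $f\in L^2(\R)$,
\begin{equation}\label{eq:refined}
\|Uf\|_{L^4_tL^\infty_x}\leq C\,m(f)^{\theta}\|f\|_2^{1-\theta}\leq C'\,\|Uf\|_{L^6(\R^2)}^{\theta}\|f\|_2^{1-\theta}.
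\end{equation}
\end{theorem}

Thus \eqref{eq:Holder} has a converse: along a bounded sequence in $L^2(\R)$, the $L^6$ norm of the solutions tends to zero only if the endpoint norm does. In particular, the remainder in the profile decomposition of \cite{CK,BV}, which is known to be small in $L^6(\R^2)$, is also small in $L^4_tL^\infty_x$. Theorem \ref{Main1} also describes the behavior of Shao's maximizers near the endpoint. For $2<r<\infty$, let $S_r$ be the best constant in \eqref{eq:Str} with $d=1$.

\begin{corollary}\label{limit}
We have $S_r\to S$ as $r\to\infty$. If $r_n\to\infty$ and $f_n$ is a maximizer for $S_{r_n}$ with $\|f_n\|_2=1$, then there are $g_n\in G$ such that a subsequence of $g_nf_n$ converges in $L^2(\R)$ to a maximizer for $S$.
\end{corollary}

We now outline the proofs. Theorem \ref{Main2} prevents a maximizing sequence from vanishing, so after applying symmetries it has a nonzero weak limit. We then show that no mass is lost, by a substitute for the Brezis--Lieb lemma \cite{BL} in $L^4_tL^\infty_x$. This way of concluding is standard in the concentration--compactness method, see for instance \cite{FLS}.

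The difficulty in Theorem \ref{Main2} is that the point where $|Uf(t,\cdot)|$ is largest can move in an arbitrary way with $t$. Many small wave packets might interfere constructively along such a path. By a Whitney decomposition in the manner of \cite{TVV}, the problem reduces to bounding
\[
\int_0^R\sup_{x}|Uf_1\,Uf_2|\,dt
\]
for normalized data with bounded and separated Fourier supports. Both the Strichartz inequality and the classical bilinear $L^2$ estimate give the bound $R^{1/2}$, which is just too weak to sum over the scales. We improve it to $R^{1/2-c}$ in Proposition \ref{bilinear}, by one step of the broad--narrow decomposition of \cite{BG,Guth}.

The only deep external input is a weighted estimate for the broad part, taken from the preprint of Wu \cite{Wu} and stated as Theorem \ref{Wu} below. It rests on the Furstenberg set estimates of Ren and Wang \cite{RW} and of Wang and Wu \cite{WW}. It was extended in \cite{CGLW} and sharpened in \cite{ZZ}. Wu applied it to $L^p$ bounds for the maximal Schr\"odinger operator, among other problems, whereas here it serves to obtain compactness in a scale invariant $L^2$ problem. We make no attempt to optimize $\theta$. Our method does not give the value of $S$, and it does not treat the endpoint in dimensions $d\geq3$.

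Throughout the paper, $X\lesssim Y$ means $X\leq CY$ with an absolute constant $C$. We use the normalization
\[
\hat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx,\qquad Uf(t,x)=\frac1{2\pi}\int_\R e^{i(x\xi-t\xi^2)}\hat f(\xi)\,d\xi .
\]
Let $L^2_c$ be the dense subspace of those $f\in L^2(\R)$ for which $\hat f$ has compact support. For such $f$, the function $Uf$ is smooth and $Uf(t,\cdot)$ belongs to the space $C_0(\R)$ of continuous functions vanishing at infinity. By density, $U$ maps $L^2(\R)$ boundedly into $L^4(\R;C_0(\R))$. We will often use that, for every bounded interval $I$,
\begin{equation}\label{eq:L2}
\int_I\|Uf(t)\|_\infty^2\,dt\leq S^2|I|^{1/2}\|f\|_2^2 .
\end{equation}

The paper is arranged as follows. In \S2 we prove the local compactness result, and deduce Theorem \ref{Main1} and Corollary \ref{limit} from Theorem \ref{Main2}. In \S3 we prove the bilinear estimate. Theorem \ref{Main2} is proved in \S4.

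\section{Local compactness and the existence of maximizers}

Let $E\subset\R$ be a union of at most two bounded intervals, and set
\[
k_E(t,x)=\frac1{2\pi}\int_Ee^{i(x\xi-t\xi^2)}\,d\xi .
\]
By van der Corput's lemma,
\begin{equation}\label{eq:vdC}
|k_E(t,x)|\lesssim|t|^{-1/2}
\end{equation}
uniformly in $E$ and $x$. We begin with a version of the usual $TT^*$ argument.

\begin{lemma}\label{TT}
Let $f\in L^2(\R)$ with $\hat f$ supported in $E$, let $J\subset\R$ be an interval of positive (possibly infinite) length, and let $g\geq0$ be bounded with compact support. Then
\[
\Big(\int_\R g(t)\sup_{x\in J}|Uf(t,x)|\,dt\Big)^2\leq\|f\|_2^2\iint g(t)g(s)\sup_{x,y\in J}|k_E(t-s,x-y)|\,dt\,ds .
\]
\end{lemma}
\begin{proof}
Fix $\kappa\in(0,1)$. Since $Uf$ is bounded and continuous, there are measurable functions $x(t)\in J\cap\mathbb Q$ and $\omega(t)\in\mathbb C$, with $|\omega|=1$, such that
\[
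\omega(t)Uf(t,x(t))\geq\kappa\sup_{x\in J}|Uf(t,x)| .
\]
Put $h(\xi)=\int g(t)\omega(t)e^{i(x(t)\xi-t\xi^2)}dt$. Then
\[
\Big|\int g(t)\omega(t)Uf(t,x(t))\,dt\Big|^2=\Big|\frac1{2\pi}\int_E\hat f h\,d\xi\Big|^2\leq\|f\|_2^2\,\frac1{2\pi}\int_E|h|^2d\xi,
\]
and
\[
\frac1{2\pi}\int_E|h|^2d\xi=\iint g(t)g(s)\omega(t)\overline{\omega(s)}\,k_E\big(t-s,x(t)-x(s)\big)\,dt\,ds .
\]
It remains to let $\kappa\to1$.
\end{proof}

\begin{lemma}\label{compact}
If $h_n\rightharpoonup0$ weakly in $L^2(\R)$, then for every $M>0$
\[
\lim_{n\to\infty}\int_{-M}^M\sup_{|x|\leq M}|Uh_n(t,x)|\,dt=0 .
\]
\end{lemma}
\begin{proof}
Let $2\leq N<N'$ and $E=\{N\leq|\xi|\leq N'\}$. If $|x|\leq2M$ and $|t|\geq2M/N$, the derivative $x-2t\xi$ of the phase is monotone in $\xi$ and has modulus at least $N|t|$ on $E$. Hence $|k_E(t,x)|\lesssim(N|t|)^{-1}$ for such $(t,x)$. Using \eqref{eq:vdC} for $|t|<2M/N$, we get
\[
\int_{-2M}^{2M}\sup_{|x|\leq2M}|k_E(t,x)|\,dt\lesssim\Big(\frac MN\Big)^{1/2}+\frac{\log N}N=:\eta_M(N).
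\]
Lemma \ref{TT}, with $J=[-M,M]$ and $g=1_{[-M,M]}$, now gives
\begin{equation}\label{eq:high}
\int_{-M}^M\sup_{|x|\leq M}|Uh(t,x)|\,dt\lesssim\big(M\eta_M(N)\big)^{1/2}\|h\|_2
\end{equation}
whenever $\hat h$ is supported in $E$. The bound does not depend on $N'$. By density it holds whenever $\hat h$ vanishes on $[-N,N]$.

Write $h_n=h_n'+h_n''$ with $h_n'=(h_n)_{[-N,N]}$. The functions $Uh_n'$ are uniformly Lipschitz on $\R^2$, and they tend to zero pointwise by weak convergence. So they tend to zero uniformly on $[-M,M]^2$. We apply \eqref{eq:high} to $h_n''$, and let first $n\to\infty$ and then $N\to\infty$.
\end{proof}

The next statement is our replacement for the Brezis--Lieb lemma.

\begin{proposition}\label{split}
Let $f\in L^2(\R)$ and let $h_n\rightharpoonup0$ weakly in $L^2(\R)$. Then, along a subsequence,
\[
\|U(f+h_n)\|_{L^4_tL^\infty_x}^4\leq\|Uf\|_{L^4_tL^\infty_x}^4+\|Uh_n\|_{L^4_tL^\infty_x}^4+o(1).
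\]
\end{proposition}
\begin{proof}
By Lemma \ref{compact} and a diagonal argument, we can pass to a subsequence such that, for a.e. $t$, $Uh_n(t,\cdot)\to0$ locally uniformly on $\R$. Put $F(t)=\|Uf(t)\|_\infty$, $H_n(t)=\|Uh_n(t)\|_\infty$ and
\[
e_n(t)=\big(\|Uf(t)+Uh_n(t)\|_\infty-\max\{F(t),H_n(t)\}\big)_+ .
\]
The triangle inequality gives $0\leq e_n\leq F$. Treating $|x|\leq M$ and $|x|>M$ separately, we also have
\[
e_n(t)\leq\sup_{|x|\leq M}|Uh_n(t,x)|+\sup_{|x|>M}|Uf(t,x)|
\]
for every $M$. Since $Uf(t,\cdot)\in C_0(\R)$ for a.e. $t$, it follows that $e_n\to0$ a.e. By dominated convergence, $\|e_n\|_4\to0$. Therefore
\[
\|U(f+h_n)\|_{L^4_tL^\infty_x}\leq\|\max\{F,H_n\}\|_4+o(1)\leq\big(\|F\|_4^4+\|H_n\|_4^4\big)^{1/4}+o(1).
\]
As $\|H_n\|_4$ is bounded, the proposition follows.
\end{proof}

We can now prove the existence of maximizers. We use Theorem \ref{Main2}, whose proof needs only Lemma \ref{TT} from this section.

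\begin{proof}[Proof of Theorem \ref{Main1}]
By Theorem \ref{Main2}, there is $c_0>0$ such that $m(f_n)>c_0$ for large $n$. So there are intervals $\tau_n$ and points $(t_n,x_n)$ with
\[
|\tau_n|^{-1/2}|U(f_n)_{\tau_n}(t_n,x_n)|\geq c_0 .
\]
By a modulation and a dilation we reduce to $\tau_n=[0,1]$, and by translations in time and space we reduce to $(t_n,x_n)=(0,0)$. This gives $g_n\in G$ such that
\[
\Big|\frac1{2\pi}\int_0^1\widehat{g_nf_n}(\xi)\,d\xi\Big|\geq c_0 .
\]
Along a subsequence, $g_nf_n\rightharpoonup f$ weakly in $L^2(\R)$, and the last inequality shows that $f\neq0$.

Let $a=\|f\|_2^2\in(0,1]$ and $h_n=g_nf_n-f$. Then $h_n\rightharpoonup0$ and $\|h_n\|_2^2\to1-a$. Proposition \ref{split} and the definition of $S$ yield
\[
S^4\leq S^4\big(a^2+(1-a)^2\big).
\]
Since $a>0$, this forces $a=1$. Hence $g_nf_n\to f$ strongly in $L^2(\R)$, and $\|Uf\|_{L^4_tL^\infty_x}=S$ by continuity.
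\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
By \eqref{eq:Holder}, $S_r\leq S^{1-2/r}$. Conversely, fix $f$ with $\|f\|_2=1$. For a.e. $t$ we have $Uf(t)\in L^2\cap L^\infty$, so $\|Uf(t)\|_r^q\to\|Uf(t)\|_\infty^4$ as $r\to\infty$ along admissible pairs. Fatou's lemma gives $\liminf_{r\to\infty}S_r\geq\|Uf\|_{L^4_tL^\infty_x}$. Thus $S_r\to S$.

If $f_n$ is as in the statement, then \eqref{eq:Holder} gives
\[
\|Uf_n\|_{L^4_tL^\infty_x}\geq S_{r_n}^{r_n/(r_n-2)}\to S,
\]
and Theorem \ref{Main1} applies.
\end{proof}

\section{The bilinear estimate}

The goal of this section is the following improvement of what \eqref{eq:L2} gives for a product of two waves.

\begin{proposition}\label{bilinear}
There is an absolute constant $c\in(0,1/8)$ with the following property. Let $f_1,f_2\in L^2(\R)$ have Fourier transforms supported in intervals $\tau_1,\tau_2\subset[-\frac12,\frac12]$ with $\operatorname{dist}(\tau_1,\tau_2)\geq\frac14$. Then, for every integer $R\geq1$,
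\[
\int_0^R\sup_{x\in\R}|Uf_1(t,x)\,Uf_2(t,x)|\,dt\lesssim R^{\frac12-c}\|f_1\|_2\|f_2\|_2 .
\]
\end{proposition}

When both Fourier supports are short, a gain already follows from the classical bilinear estimate.

\begin{lemma}\label{narrow}
Suppose that $\hat f_1$ and $\hat f_2$ are supported in intervals of length at most $w$, at distance at least $\ell>0$ from each other. Then
\[
\int_\R\sup_{x\in\R}|Uf_1\,Uf_2|^2\,dt\lesssim\frac w\ell\,\|f_1\|_2^2\|f_2\|_2^2 .
\]
\end{lemma}
\begin{proof}
The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^2+\xi_2^2)$ is injective on the product of the two intervals, and its Jacobian has modulus $2|\xi_1-\xi_2|\geq2\ell$. Plancherel's theorem therefore gives
\[
\|Uf_1Uf_2\|_{L^2(\R^2)}^2\lesssim\ell^{-1}\|f_1\|_2^2\|f_2\|_2^2 .
\]
For fixed $t$, the Fourier transform of $Uf_1Uf_2$ in $x$ is supported in an interval of length $2w$. Hence $\sup_x|Uf_1Uf_2|^2\lesssim w\int|Uf_1Uf_2|^2dx$, and we integrate in $t$.
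\end{proof}

Let $K$ be a positive integer, and divide $[-1,1]$ into $2K$ intervals $\si$ of length $1/K$. Let $A$ be an integer with $1\leq A\leq2K$. If $\hat f$ is supported in $[-1,1]$, the broad part $\Br_Af(t,x)$ is the $A$-th largest of the $2K$ numbers $|Uf_\si(t,x)|$. Clearly
\begin{equation}\label{eq:BN}
|Uf|\leq A\max_\si|Uf_\si|+2K\Br_Af .
\end{equation}
We will use the following result, which is \cite[Theorem 1.3 and Proposition 2.2]{Wu} in the case of the parabola.

\begin{theorem}[Wu]\label{Wu}
Let $0<\ep<10^{-3}$, $\ep'>0$ and $R\geq1$, and assume that $R^{\ep'}<K\leq R^{\ep^4}$ and $A\geq R^{\ep'}$. Let $X\subset\R^2$ be a union of unit discs contained in a disc of radius $R$. Assume the one-dimensional Katz--Tao condition: for every $r\geq1$, every disc of radius $r$ contains at most $2r$ of the centers of these unit discs. Then, for all $f\in L^2(\R)$ with $\hat f$ supported in $[-1,1]$,
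\[
\iint_X(\Br_Af)^2\,dx\,dt\leq C_{\ep,\ep'}R^{2\ep}|X|^{4/9}\|f\|_2^2 .
\]
\end{theorem}

The position of the large disc plays no role, because translations in $(t,x)$ commute with $f\mapsto f_\si$. What matters for us is that $4/9<1/2$. From now on we fix
\begin{equation}\label{eq:param}
\ep=10^{-4},\qquad \ep'=\frac{\ep^4}{10},\qquad K=\lfloor R^{\ep^4}\rfloor,\qquad A=\lceil K^{1/8}\rceil .
\end{equation}
There is an absolute constant $R_0\geq10$ such that these parameters satisfy the hypotheses of Theorem \ref{Wu} for $R\geq R_0$. We first pass from weights to the supremum in $x$.

\begin{lemma}\label{broad}
Let $R\geq R_0$ be an integer and let $J$ be a closed interval of length $R$. If $\hat f$ is supported in $[-1,1]$, then
\[
\int_0^R\sup_{x\in J}\big(\Br_Af(t,x)\big)^2dt\lesssim R^{\frac12-\frac1{40}}\|f\|_2^2 .
\]
\end{lemma}
\begin{proof}
Assume $\|f\|_2=1$, and write $b=\Br_Af$, which is a continuous function. Let
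\[
\Gamma(t)=\max_\si\big(\|\pa_tUf_\si(t)\|_\infty+\|\pa_xUf_\si(t)\|_\infty\big).
\]
The derivatives of $Uf_\si$ are free waves whose data have norm at most $\|f_\si\|_2$. So \eqref{eq:L2} gives
\begin{equation}\label{eq:Gamma}
\int_0^R\Gamma^2\,dt\lesssim R^{1/2}\sum_\si\|f_\si\|_2^2=R^{1/2}.
\end{equation}

Put $n=\lceil R^{1/72}\rceil\geq2$, $\rho=1/n$, and $I_j=[j\rho,(j+1)\rho]$ for $0\leq j<nR$. Let $z_j=(t_j,x_j)$ be a maximum point of $b$ on $I_j\times J$, and let $q_j=I_j\times[x_j,x_j+\rho]$. For $(s,y)\in q_j$ and every $\si$, we move from $z_j$ to $(s,y)$ first in time and then in space, and find
\[
|Uf_\si(z_j)-Uf_\si(s,y)|\leq\int_{I_j}\Gamma\,dt+\rho\,\Gamma(s).
\]
The $A$-th largest coordinate of a vector is a $1$-Lipschitz function for the maximum norm. Hence
\[
b(z_j)\leq b(s,y)+\int_{I_j}\Gamma\,dt+\rho\,\Gamma(s).
\]
Squaring, averaging over $(s,y)\in q_j$ and multiplying by $\rho$, we obtain
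\begin{equation}\label{eq:sample}
\int_{I_j}\sup_{x\in J}b^2\,dt\leq\rho\,b(z_j)^2\lesssim\rho^{-1}\iint_{q_j}b^2+\rho^2\int_{I_j}\Gamma^2\,dt .
\end{equation}

For $0\leq i<4n$, let $X_i$ be the union of the unit discs centered at the points $z_j$ with $j\equiv i\pmod{4n}$. The time coordinates of these centers are $3$-separated. Thus the discs are disjoint, $|X_i|\lesssim R$, and a disc of radius $r\geq1$ contains at most $\frac23r+1\leq2r$ centers. Moreover, $X_i$ lies in the disc of radius $R$ concentric with the square $[0,R]\times J$. So Theorem \ref{Wu} applies to each $X_i$. Since $q_j$ lies in the unit disc centered at $z_j$, we get
\[
\sum_j\iint_{q_j}b^2\leq\sum_{i}\iint_{X_i}b^2\lesssim\rho^{-1}R^{\frac49+2\ep}.
\]
Summing \eqref{eq:sample} over $j$ and using \eqref{eq:Gamma}, we arrive at
\[
\int_0^R\sup_{x\in J}b^2\,dt\lesssim\rho^{-2}R^{\frac49+2\ep}+\rho^2R^{\frac12}\lesssim R^{\frac12-\frac1{36}+2\ep}\leq R^{\frac12-\frac1{40}} .\qedhere
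\]
\end{proof}

Lemmas \ref{narrow} and \ref{broad} together give a local form of Proposition \ref{bilinear}. We set $c=\ep^4/4$.

\begin{lemma}\label{local}
Let $R\geq R_0$ be an integer and let $J$ be a closed interval of length $R$. If $\hat f_1$ and $\hat f_2$ are supported in subintervals of $[-1,1]$ at distance at least $\frac18$, then
\[
\int_0^R\sup_{x\in J}|Uf_1\,Uf_2|\,dt\lesssim R^{\frac12-c}\|f_1\|_2\|f_2\|_2 .
\]
\end{lemma}
\begin{proof}
Assume $\|f_1\|_2=\|f_2\|_2=1$, and put $\nu_i=\max_\si|U(f_i)_\si|$ and $b_i=\Br_Af_i$. Applying \eqref{eq:BN} twice, we have
\begin{equation}\label{eq:three}
|Uf_1\,Uf_2|\leq A^2\nu_1\nu_2+2AK\,\nu_1b_2+2K\,b_1|Uf_2| .
\end{equation}
By Lemma \ref{narrow} with $w=1/K$ and $\ell=1/8$,
\[
\int_0^R\sup_x(\nu_1\nu_2)^2dt\leq\sum_{\si,\si'}\int_\R\sup_x|U(f_1)_\si\,U(f_2)_{\si'}|^2dt\lesssim\frac1K .
\]
By the Cauchy--Schwarz inequality, the first term in \eqref{eq:three} therefore contributes $\lesssim A^2K^{-1/2}R^{1/2}\lesssim K^{-1/4}R^{1/2}$.

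Next, \eqref{eq:L2} gives $\int_0^R\sup_x|Uf_2|^2dt\lesssim R^{1/2}$ and
\[
\int_0^R\sup_x\nu_1^2\,dt\leq\sum_\si\int_0^R\|U(f_1)_\si(t)\|_\infty^2dt\lesssim R^{1/2}.
\]
By Lemma \ref{broad} and the Cauchy--Schwarz inequality, the other two terms in \eqref{eq:three} contribute $\lesssim K^2R^{\frac12-\frac1{80}}$. In view of \eqref{eq:param}, both contributions are $\lesssim R^{\frac12-c}$.
\end{proof}

It remains to remove the restriction on $x$.

\begin{proof}[Proof of Proposition \ref{bilinear}]
For $R<R_0$ the estimate follows from \eqref{eq:L2}. Let $R\geq R_0$ and $\|f_1\|_2=\|f_2\|_2=1$. Choose smooth functions $0\leq\phi_i\leq1$, equal to $1$ on $\tau_i$ and supported in the $\frac1{16}$-neighborhood of $\tau_i$, whose first two derivatives are bounded by absolute constants. For $k\in\Z$, set
\[
J_k=[kR,(k+1)R],\qquad J_k^*=\bigcup_{|l-k|\leq5}J_l,\qquad f_i^k=\phi_i(D)\big(1_{J_k^*}f_i\big),
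\]
where $\phi_i(D)$ is the Fourier multiplier with symbol $\phi_i$. The pair $f_1^k,f_2^k$ satisfies the hypotheses of Lemma \ref{local}. Moreover,
\begin{equation}\label{eq:fk}
\sum_k\|f_i^k\|_2^2\lesssim1,\qquad\|Uf_i^k\|_{L^\infty(\R^2)}\lesssim\|f_i^k\|_2 .
\end{equation}

Since $f_i=\phi_i(D)f_i$, we have
\[
(Uf_i-Uf_i^k)(t,x)=\int_{\R\setminus J_k^*}\kappa_i(t,x-y)f_i(y)\,dy,\qquad\kappa_i(t,z)=\frac1{2\pi}\int e^{i(z\xi-t\xi^2)}\phi_i(\xi)\,d\xi .
\]
If $0\leq t\leq R$, $|z|\geq4R$ and $|\xi|\leq1$, then $|z-2t\xi|\geq|z|/2$ and $2t\leq|z|/2$. Two integrations by parts give $|\kappa_i(t,z)|\lesssim|z|^{-2}$ for such $t$ and $z$. Consequently,
\[
e_{i,k}:=\sup_{[0,R]\times J_k}|Uf_i-Uf_i^k|\lesssim R^{-3/2}\sum_{l\neq k}|k-l|^{-2}\|f_i\|_{L^2(J_l)},
\]
and Young's inequality gives $\sum_ke_{i,k}^2\lesssim R^{-3}$. By Lemma \ref{local} and \eqref{eq:fk},
\[
\int_0^R\sup_{x\in J_k}|Uf_1Uf_2|\,dt\lesssim R^{\frac12-c}\|f_1^k\|_2\|f_2^k\|_2+R\big(e_{1,k}\|f_2^k\|_2+\|f_1^k\|_2\,e_{2,k}+e_{1,k}e_{2,k}\big).
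\]
We sum over $k$ using the Cauchy--Schwarz inequality. The result is $\lesssim R^{\frac12-c}+R^{-\frac12}$, as required.
\end{proof}

\section{Proof of Theorem \ref{Main2}}

We first show that a large endpoint norm is always detected on a single time interval. The proof uses Hedberg's pointwise bound for Riesz potentials \cite{Hed}.

\begin{lemma}\label{time}
Let $f\in L^2_c$ with $\|f\|_2=1$, and put $F(t)=\|Uf(t)\|_\infty$. Then
\[
\|F\|_4^8\lesssim\Lambda:=\sup_I|I|^{-1/2}\int_IF^2\,dt,
\]
where the supremum is over all bounded intervals.
\end{lemma}
\begin{proof}
Note that $F$ is bounded, $0<\|F\|_4\leq S$, and $\Lambda\leq S^2$. Let $g=F^3$. We apply Lemma \ref{TT} with $J=\R$ to $g1_{[-T,T]}$, use \eqref{eq:vdC}, and let $T\to\infty$. This gives
\begin{equation}\label{eq:HLS}
\|F\|_4^8\lesssim\iint\frac{g(t)g(s)}{|t-s|^{1/2}}\,ds\,dt .
\end{equation}
Put $B=\Lambda^{1/2}\|F\|_4^2$. For every bounded interval $I$,
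\[
\int_Ig\leq\Big(\int_IF^2\Big)^{1/2}\|F\|_4^2\leq B|I|^{1/4}.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Splitting the regions $|t-s|\leq\rho$ and $|t-s|>\rho$ dyadically, we find for every $\rho>0$ that
\[
\int\frac{g(s)}{|t-s|^{1/2}}\,ds\lesssim\rho^{1/2}\mathcal Mg(t)+\rho^{-1/4}B .
\]
With $\rho=(B/\mathcal Mg(t))^{4/3}$, the right-hand side equals $2B^{2/3}(\mathcal Mg(t))^{1/3}$. By \eqref{eq:HLS}, H\"older's inequality and the maximal theorem in $L^{4/3}$,
\[
\|F\|_4^8\lesssim B^{2/3}\|g\|_{4/3}\|\mathcal Mg\|_{4/3}^{1/3}\lesssim B^{2/3}\|F\|_4^4=\Lambda^{1/3}\|F\|_4^{16/3}.
\]
Hence $\|F\|_4^{8/3}\lesssim\Lambda^{1/3}$.
\end{proof}

We next estimate the contribution of one interval, with $c$ as in Proposition \ref{bilinear}.

\begin{lemma}\label{unit}
Let $f\in L^2_c$ with $\|f\|_2=1$. Then
\[
\int_0^1\|Uf(t)\|_\infty^2\,dt\lesssim m(f)^{2c}.
\]
\end{lemma}
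\begin{proof}
Write $m=m(f)\in(0,1)$, $u=Uf$ and $u_\tau=Uf_\tau$. For $N\in2^{\Z}$, let $\D_N$ be the family of intervals $[jN,(j+1)N)$, $j\in\Z$. Call two intervals of $\D_N$ neighbors if they are equal or adjacent, and set
\[
P_N=\sum_{\tau,\tau'\in\D_N\ \text{neighbors}}u_\tau\overline{u_{\tau'}} .
\]
Write $\tau\sim\tau'$ if $\tau,\tau'\in\D_N$ are not neighbors but their parents in $\D_{2N}$ are. In this case $\operatorname{dist}(\tau,\tau')\geq N$, and $\tau\cup\tau'$ lies in an interval of length $4N$. Each $\tau$ is related in this way to at most three intervals.

Let $N_0\geq1$ be the power of $2$ with $m^{-1}\leq N_0<2m^{-1}$. Since $\hat f$ has compact support, $P_N=|u|^2$ for large $N$. Summing the differences $P_{2N}-P_N$ over dyadic $N\geq N_0$, we obtain
\begin{equation}\label{eq:Whitney}
|u|^2=P_{N_0}+\sum_{N\geq N_0}\ \sum_{\substack{\tau,\tau'\in\D_N\\ \tau\sim\tau'}}u_\tau\overline{u_{\tau'}} .
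\end{equation}

We start with the double sum. Fix $\tau\sim\tau'$ in $\D_N$ and put $\lambda=4N$. A common modulation of $f_\tau$ and $f_{\tau'}$ does not change $\sup_x|u_\tau u_{\tau'}|$. So we may move both Fourier supports into $[-\lambda/2,\lambda/2]$. We then write
\[
f_\tau=\lambda^{1/2}h_1(\lambda\,\cdot),\qquad f_{\tau'}=\lambda^{1/2}h_2(\lambda\,\cdot).
\]
The functions $h_1,h_2$ satisfy the hypotheses of Proposition \ref{bilinear}. Taking $R=\lambda^2$, we get
\[
\int_0^1\sup_x|u_\tau u_{\tau'}|\,dt=\lambda^{-1}\int_0^{\lambda^2}\sup_x|Uh_1\,Uh_2|\,dt\lesssim N^{-2c}\|f_\tau\|_2\|f_{\tau'}\|_2 .
\]
For each $N$ we have $\sum_{\tau\sim\tau'}\|f_\tau\|_2\|f_{\tau'}\|_2\leq3$. Therefore
\begin{equation}\label{eq:far}
\sum_{N\geq N_0}\sum_{\tau\sim\tau'}\int_0^1\sup_x|u_\tau u_{\tau'}|\,dt\lesssim N_0^{-2c}\leq m^{2c}.
\end{equation}

We turn to $P_{N_0}$. Let $v_j=u_{[jN_0,(j+1)N_0)}$ and $Q=\sum_j|v_j|^2$, so that $|P_{N_0}|\leq3Q$. With $L=\lceil m^{-1/2}\rceil$, we split
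\[
Q^2=\sum_{|j-k|>L}|v_jv_k|^2+\sum_{|j-k|\leq L}|v_jv_k|^2=:Q_1+Q_2 .
\]
In $Q_1$, the frequency intervals have length $N_0$ and are at distance at least $LN_0$. Lemma \ref{narrow} gives
\[
\int_0^1\sup_xQ_1\,dt\lesssim L^{-1}\leq m^{1/2}.
\]
In $Q_2$ we use the bound $|v_k|^2\leq N_0m^2$, which holds by the definition of $m$. Together with \eqref{eq:L2} it gives
\[
\int_0^1\sup_xQ_2\,dt\leq(2L+1)N_0m^2\sum_j\int_0^1\|v_j(t)\|_\infty^2\,dt\lesssim LN_0m^2\lesssim m^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:near}
\int_0^1\sup_x|P_{N_0}|\,dt\lesssim m^{1/4}.
\end{equation}
Since $2c<1/4$ and $m<1$, the lemma follows from \eqref{eq:Whitney}, \eqref{eq:far} and \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
All three expressions in \eqref{eq:refined} are continuous on $L^2(\R)$ and homogeneous of degree one. So we may assume that $f\in L^2_c$ and $\|f\|_2=1$.

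Given a bounded interval $I$, a time translation and a dilation produce $\tilde f\in L^2_c$ with $\|\tilde f\|_2=1$, $m(\tilde f)=m(f)$ and
\[
|I|^{-1/2}\int_I\|Uf(t)\|_\infty^2\,dt=\int_0^1\|U\tilde f(t)\|_\infty^2\,dt .
\]
Hence Lemma \ref{unit} gives $\Lambda\lesssim m(f)^{2c}$, and Lemma \ref{time} gives
\[
\|Uf\|_{L^4_tL^\infty_x}\lesssim m(f)^{c/4}.
\]
This is the first inequality in \eqref{eq:refined}, with $\theta=c/4$.

For the second inequality we show that $m(f)\lesssim\|Uf\|_{L^6(\R^2)}$. By $G$-invariance it is enough to consider $\tau=[0,1]$ in the definition of $m$. The space-time Fourier transform of $Uf_{[0,1]}$ is supported in a unit square. Bernstein's inequality on $\R^2$ and the boundedness of the multiplier $1_{[0,1]}$ on $L^6(\R)$ then give
\[
\|Uf_{[0,1]}\|_{L^\infty(\R^2)}\lesssim\|Uf_{[0,1]}\|_{L^6(\R^2)}\lesssim\|Uf\|_{L^6(\R^2)} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

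\bibitem{BV}
P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc., {\bf 359} (2007) 5257--5282.

\bibitem{BBCH}
J. Bennett, N. Bez, A. Carbery and D. Hundertmark, \emph{Heat-flow monotonicity of Strichartz norms}, Anal. PDE, {\bf 2} (2009) 147--158.

\bibitem{Bou}
J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not., (1998) 253--283.

\bibitem{BG}
J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal., {\bf 21} (2011) 1239--1295.

\bibitem{BL}
H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc., {\bf 88} (1983) 486--490.

\bibitem{CGLW}
Z. Cao, F. Guo, J. Li and X. Wang, \emph{A weighted restriction estimate in $\R^2$}, preprint, arXiv:2609.12587.

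\bibitem{CK}
R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc., {\bf 359} (2007) 33--62.

\bibitem{Car}
E. Carneiro, \emph{A sharp inequality for the Strichartz norm}, Int. Math. Res. Not., (2009) 3127--3145.

\bibitem{Fos}
D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc., {\bf 9} (2007) 739--774.

\bibitem{FLS}
R. L. Frank, E. H. Lieb and J. Sabin, \emph{Maximizers for the Stein--Tomas inequality}, Geom. Funct. Anal., {\bf 26} (2016) 1095--1134.

\bibitem{GV}
J. Ginibre and G. Velo, \emph{Smoothing properties and retarded estimates for some dispersive evolution equations}, Comm. Math. Phys., {\bf 144} (1992) 163--188.

\bibitem{GNO}
F. Gon\c{c}alves, G. Negro and D. Oliveira e Silva, \emph{Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation}, preprint, arXiv:2609.11644.

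\bibitem{Guth}
L. Guth, \emph{A restriction estimate using polynomial partitioning}, J. Amer. Math. Soc., {\bf 29} (2016) 371--413.

\bibitem{Hed}
L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc., {\bf 36} (1972) 505--510.

\bibitem{HZ}
D. Hundertmark and V. Zharnitsky, \emph{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not., (2006) Art. ID 34080.

\bibitem{KT}
M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math., {\bf 120} (1998) 955--980.

\bibitem{KV}
R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in: Evolution equations, Clay Math. Proc., vol. 17, Amer. Math. Soc., 2013, 325--437.

\bibitem{Kun}
M. Kunze, \emph{On the existence of a maximizer for the Strichartz inequality}, Comm. Math. Phys., {\bf 243} (2003) 137--162.

\bibitem{MV}
F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Int. Math. Res. Not., (1998) 399--425.

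\bibitem{RW}
K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, preprint, arXiv:2308.08819.

\bibitem{Shao}
S. Shao, \emph{Maximizers for the Strichartz and the Sobolev--Strichartz inequalities for the Schr\"odinger equation}, Electron. J. Differential Equations, (2009) No. 3, 13 pp.

\bibitem{Str}
R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J., {\bf 44} (1977) 705--714.

\bibitem{TVV}
T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc., {\bf 11} (1998) 967--1000.

\bibitem{WW}
H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, preprint, arXiv:2411.08871.

\bibitem{Wu}
S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, preprint, arXiv:2506.02650.

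\bibitem{ZZ}
Y. Zhao and Y. Zhao, \emph{An improved weighted broad $L^2$ estimate in $\R^2$}, preprint, arXiv:2611.21374.

\end{thebibliography}
\end{document}
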